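# Inelasticity distribution for nucleon-nucleus collisions from repeated registration of cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inelasticity of hadron-carbon collisions above 100 TeV has been estimated by fitting simulated cascades to the signals in two blocks of an emulsion chamber. We show that with more blocks no simulation is needed. In a scaling cascade every moment of the nucleon inelasticity follows from the roots of determinants built from the visible energies. The formula is exact and includes the reinteraction of secondary pions. It requires no knowledge of the primary spectrum, the beam composition or the distribution of $K_\gamma$. Under explicit non-degeneracy conditions it fixes the whole inelasticity distribution. Two blocks do not suffice: we construct models with $\langle K\rangle=0.64$ and $0.82$ whose two-block data are identical. No new data are analysed.

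## 1. INTRODUCTION

A nucleon colliding with a nucleus keeps a fraction $1-K$ of its energy. The inelasticity $K$, together with the cross section, sets the pace at which a cosmic ray cascade develops [1]. Above 100 TeV, Wilk and Włodarczyk [2] obtained $\langle K_C\rangle=0.65\pm0.08$ from the Pamir carbon chamber, using a method proposed in [3]. For lead, both $0.83\pm0.17$ [4] and about $0.6$ [5] have been reported. LHCf has since measured the inelasticity at a collider, but for proton-proton events with a leading neutron [6]. The Pierre Auger Collaboration has inferred the mean logarithm of the proton-air elasticity through relations calibrated on event generators [7]. All these cosmic ray values rest on simulated cascades. Here we replace the simulation by an exact inversion, which gives the distribution of $K$ as well as its mean.

We consider a chamber in which a selection block, numbered $0$, is followed by identical blocks $1,2,\dots$, for instance carbon layers backed by lead-emulsion sandwiches. The direction of incidence is fixed. Only the total visible energy $V_j$ in each block is recorded. The cascade contains $d$ species of particles, and we make two assumptions.

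**(A) Additivity.** Particles crossing a block boundary develop independently of each other and of everything upstream. They produce all the downstream signals, and their contributions add.

**(B) Scaling.** A particle of species $a$ and energy $E$ entering a block gives there a signal $EW$. It sends on particles of species $b_i$ and energies $Ey_i$, with $\sum_i y_i\le1$. The variable $W$ is bounded, and the joint distribution of $(W,y_i,b_i)$ depends only on $a$.

This distribution is otherwise arbitrary and unknown. We seek the $d\times d$ matrices

$$T_k^{ab}=\Big\langle \sum_{i:\,b_i=b} y_i^k\Big\rangle_a ,\qquad k=1,2,\dots, \tag{1}$$

which carry the spectrum-weighted moments [8] through one block. In [2] the cascades were selected in one block and compared with the next, so the ratios measured there are biased by the selection. We shall compare blocks that all lie behind the selection block.

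## 2. REPEATED REGISTRATION IN MANY BLOCKS

Let $f_k\ge0$ be any weights, including cuts, that depend only on what is recorded upstream of block 1. We require $\langle f_kE^k\rangle<\infty$, where $E$ is the incident energy. A convenient choice is $f_k=V_0^{-k}$ above a threshold and $f_k=0$ below it. For this choice the requirement holds for every spectrum with an end point.

Fix an order $n$, a set $J$ of $dn$ block numbers and real numbers $\theta_j$, $j\in J$. From the data form

$$X_\alpha=\sum_{j\in J}\theta_jV_{j+\alpha},\qquad u_{k\alpha}=\big(\langle f_kX_\alpha^{k-1}V_{j+\alpha}\rangle\big)_{j\in J}. \tag{2}$$

Let $\Delta_n$ be the determinant with rows $u_{k\alpha}$, where $1\le k\le n$ and $0\le\alpha\le d-1$. Let $\Delta_n(z)$ be the same determinant with each of the last $d$ rows $u_{n\alpha}$ replaced by $u_{n,\alpha+1}-zu_{n\alpha}$. *Under (A) and (B), for any incident spectrum and composition,*

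$$\boxed{\ \Delta_n(z)=\Delta_n\,\det(T_n-z)\ } \tag{3}$$

To prove this, let $c_k^a(\theta)$ be the $k$-th cumulant of $X_0$ when a single particle of species $a$ and unit energy enters block 1. Regard $c_k$ as a column vector indexed by $a$.

In a given event let $S_k^b$ be the sum of $E_i^k$ over the particles of species $b$ entering block $\alpha+1$. Conditionally on everything upstream of this block, $X_\alpha$ is a sum of independent terms, one for each particle. By (B) its $k$-th conditional cumulant is $\sum_bS_k^bc_k^b$.

Denote by $\ell_k$ the row vector $(\langle f_kS_k^b\rangle)_b$ for $\alpha=0$. By (1), the corresponding vector for general $\alpha$ is $\ell_kT_k^\alpha$. A moment of order $k$ equals the $k$-th cumulant plus a polynomial in the lower cumulants. Hence

$$\langle f_kX_\alpha^k\rangle=\ell_kT_k^\alpha c_k+Q_{k\alpha}(c_1,\dots,c_{k-1}). \tag{4}$$

The coefficients of the polynomial $Q_{k\alpha}$ contain the unknown multiparticle correlations. They are finite and do not depend on $\theta$.

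The gradient of the left side of (4) with respect to $\theta$ is $k\,u_{k\alpha}$. Therefore $k\,u_{k\alpha}$ equals $\ell_kT_k^\alpha\nabla c_k$ plus a linear combination of the gradients $\nabla c_l^b$ with $l<k$. The matrix defining $\Delta_n$ is thus a block triangular matrix times the Jacobian matrix of the cumulants, and

$$\Delta_n=(n!)^{-d}\,D_n\prod_{k=1}^n\det C_k,\qquad D_n=\det\frac{\partial(c_1,\dots,c_n)}{\partial\theta}. \tag{5}$$

Here $C_k$ has rows $\ell_k,\ell_kT_k,\dots,\ell_kT_k^{d-1}$. For $\Delta_n(z)$ the only change in (5) is that $C_n$ becomes $C_n(T_n-z)$. This proves (3).

For one species the first two cases read (with $\theta=(1,0)$ in the second)

$$T_1=\frac{\langle f_1V_2\rangle}{\langle f_1V_1\rangle},\qquad T_2=\frac{\langle f_2V_2(V_3-T_1V_2)\rangle}{\langle f_2V_1(V_2-T_1V_1)\rangle}. \tag{6}$$

The case $n=1$ of (3) is Prony's method [9] applied to the standard mean cascade profile [8]. The first ratio in (6) is analogous to the estimator of Wilting and Priesemann for partly observed branching processes [10]. The step to $n\ge2$, where the unknown correlations have to be eliminated, appears to be new. Existing inversions for fragmentation kernels [11] start from the sizes of the fragments, which a chamber does not record.

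## 3. INELASTICITY FOR CARBON TARGET

We now take two species, nucleons $N$ and charged pions $\pi$. A block of thickness $H$ consists of finitely many homogeneous layers in fixed proportions. In each layer a particle of species $a$ has interaction length $\lambda_a$. A collision adds a fraction $K_\gamma$ of the energy to the signal of that block and yields hadrons with fractions $x_i$. Their mean number is finite, and $K_\gamma+\sum_ix_i\le1$. These variables may be correlated in any way.

We neglect baryon pair production. A nucleon collision then yields one nucleon, with fraction $1-K$, and a pion collision yields none. Consequently $T_n^{\pi N}=0$, and $r_n=T_n^{NN}$ is an eigenvalue of $T_n$. The nucleon suffers a Poisson number of collisions in each material $A$, of thickness $H_A$, so that

$$-\ln r_n=\sum_A\frac{H_A}{\lambda_{N,A}}\,\big[1-\langle(1-K_A)^n\rangle\big]. \tag{7}$$

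It remains to show that (3) is not the empty identity $0=0$. In each layer put

$$G_k^{ab}=\frac1{\lambda_a}\Big(\Big\langle\sum_{i:\,b_i=b}x_i^k\Big\rangle_a-\delta_{ab}\Big),\qquad w_k^a=\frac{\langle K_\gamma^k\rangle_a}{\lambda_a}, \tag{8}$$

and let $\bar G_k$, $\bar w_k$ be the averages over the thickness of a block. For $k=1,\dots,n$ we assume the following.

- **(a)** Nucleons reach block 1 in the selected events, $\ell_k^N>0$, and they produce pions, $\bar G_k^{N\pi}>0$.
- **(b)** Nucleons are attenuated at least as fast as the pion component, $\bar G_k^{NN}\le\bar G_k^{\pi\pi}$.
- **(c)** $\det(\bar w_k,\bar G_k\bar w_k)\ne0$.

Condition (b) is the ordering familiar from atmospheric attenuation lengths [8]. Condition (c) is Kalman's rank condition [12]. It excludes a single equality for each $k$.

*Under these conditions $J$ and $\theta$ can be chosen so that $\Delta_n\neq0$ for all but finitely many $H$. The smaller root of $\Delta_n(z)=0$ is then $r_n$.*

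We treat the factors in (5) in turn. Directly,

$$\det C_k=\ell_k^N\big[\ell_k^NT_k^{N\pi}+\ell_k^\pi\,(T_k^{\pi\pi}-T_k^{NN})\big]. \tag{9}$$

Since $T_k^{aa}=\exp(H\bar G_k^{aa})$, this is positive by (a) and (b). Condition (b) also shows that $r_n$ is the smaller eigenvalue.

For $D_n$ we use the first-collision equation of cascade theory [13]. Let $\psi^a(\tau)=\sum_kc_k^a\tau^k/k!$ be the cumulant generating function for a particle starting at distance $s$ upstream of the end of the last block in $J$. Then $\psi^a=0$ at $s=0$, and

$$\frac{d\psi^a(\tau)}{ds}=\frac1{\lambda_a}\Big[\Big\langle e^{\,\tau\theta K_\gamma+\sum_i\psi^{b_i}(x_i\tau)-\psi^a(\tau)}\Big\rangle_a-1\Big]. \tag{10}$$

Here $\theta=\theta_j$ inside block $j\in J$ and $\theta=0$ elsewhere. Expanding in $\tau$ gives

$$\frac{dc_k}{ds}=G_kc_k+\theta^kw_k+R_k(\theta,c_1,\dots,c_{k-1}). \tag{11}$$

Each term of the polynomial $R_k$ contains a factor $c$ and at least one more factor, either $c$ or $\theta$.

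Fix $t>0$. Let $J$ consist of blocks $1,\dots,n$, with weights $\theta_i$, and of $n$ further consecutive blocks, with weights $\theta_i'$. The two groups are separated by $\lfloor t/H\rfloor$ blocks. Now let $H\to0$. The following estimates apply to each coefficient of $c_k$ as a polynomial in the weights, and so also to its derivatives.

Terms containing $\theta$ act only over the length $2nH$, while the total length stays bounded. Induction on $k$ therefore gives $c_k=O(H)$ throughout the chamber, and $R_k$ contributes $O(H^2)$. The linear propagator across the gap is $(1+H\bar G_k+O(H^2))^{\lfloor t/H\rfloor}$, which tends to $e^{t\bar G_k}$. At the entrance of block 1 we obtain

$$\frac{c_k}{H}\to\bar w_k\sum_{i=1}^n\theta_i^k+e^{t\bar G_k}\bar w_k\sum_{i=1}^n\theta_i'^{\,k}. \tag{12}$$

The Jacobian matrix of the right side is a product of two matrices. One is block diagonal in $k$. The other is block diagonal in the two groups, with blocks of Vandermonde type. Thus

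$$\frac{D_n}{H^{2n}}\to\pm(n!)^2\prod_{i<i'}(\theta_{i'}-\theta_i)(\theta'_{i'}-\theta'_i)\prod_{k=1}^n\det\big(\bar w_k,e^{t\bar G_k}\bar w_k\big). \tag{13}$$

For a real triangular $2\times2$ matrix, $e^{tG}=\beta_0+\beta_1G$ with $\beta_1>0$. By (c), the limit (13) is nonzero whenever the weights within each group are distinct.

Choose a small $H$ for which $D_n\ne0$, and keep this $J$ and these weights fixed. The system (11) is triangular with real diagonal coefficients. Hence $D_n$, as a function of $H$, is a finite sum of polynomials times real exponentials. Such a function, if not identically zero, has finitely many real zeros. This completes the proof.

In a homogeneous absorber the exceptional thicknesses can always be avoided by merging neighbouring blocks, which multiplies $H$ by an integer. For a single species the same proof works with $J=\{1,\dots,n\}$ and needs only $\bar w_k>0$. In every case the condition $\Delta_n\ne0$ can be checked on the data.

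With known interaction lengths, Eq. (7) turns the roots into moments of $K$. Two chambers with different ratios of carbon to lead give two independent linear equations for each $n$, which separate the two materials. A distribution on $[0,1]$ is determined by its moments [14], and we arrive at our main result.

*If (a)–(c) hold up to order $n$, finitely many blocks determine $\langle K_C\rangle,\dots,\langle K_C^n\rangle$, apart from finitely many exceptional thicknesses. If they hold for all orders, the visible energies determine the entire distribution of $K_C$, apart from at most countably many thicknesses. The same is true for lead.*

For the mean, take $J=\{1,2\}$ and $m_j=\langle f_1V_j\rangle$. Then $r_1$ is the smaller root of

$$(m_2-zm_1)(m_4-zm_3)=(m_3-zm_2)^2. \tag{14}$$

In a homogeneous absorber $\langle K\rangle=-(\lambda_N/H)\ln r_1$, and these five blocks suffice for every $H$. Indeed, $D_1=\det(Mw_1,e^{HG_1}Mw_1)$ with $M=\int_0^He^{sG_1}ds$, and this is a positive multiple of the determinant in (c). If $K_\gamma+\sum_ix_i=1$, that determinant equals

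$$w_1^\pi\,(w_1^N-w_1^\pi)\,(w_1^N+G_1^{N\pi}). \tag{15}$$

In this case (c) says that nucleons and pions convert energy into photons at different rates.

Air shower studies often define the elasticity as the fraction $x_{\max}$ of the most energetic secondary [7]. *For one species in a homogeneous absorber with known $\lambda$, and single incident hadrons of known energy, the visible energies also determine the distribution of $x_{\max}$.*

Here the cumulants $c(\theta)=(c_1,\dots,c_n)$ of $X_0$ are measured directly. Those of $X_1$ are $\Phi(c(\theta))$, where the polynomial map $\Phi$ is the flow of (11) over one block with $\theta=0$. Since $D_n\ne0$, after merging blocks if necessary, the values $c(\theta)$ fill an open set. The data therefore fix $\Phi$.

Write this flow as $dc_k/ds=F_k(c)$ and put $L=\sum_kF_k\,\partial/\partial c_k$. Give $c_k$ the weight $k$. On polynomials of weight at most $n$, composition with $\Phi$ is the matrix $e^{HL}$. The operator $L$ sends a monomial to a real multiple of itself plus monomials with more factors, so its eigenvalues are real. A matrix has at most one logarithm with real eigenvalues [15]. Hence $L$, and with it each $F_k=Lc_k$, is determined.

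Put $p_l=\sum_ix_i^l$. By (10), the coefficient of $c_{l_1}\cdots c_{l_q}$ in $F_{l_1+\dots+l_q}$ is a known positive number times

$$\lambda^{-1}\langle(p_{l_1}-1)\cdots(p_{l_q}-1)\rangle .$$

Letting $n$ grow, we obtain all mixed moments of the bounded variables $p_l$, and thus their joint distribution. This fixes the distribution of $x_{\max}=\lim_{l\to\infty}p_l^{1/l}$.

## 4. COMPARISON WITH THE TWO-BLOCK CHAMBER

Consider the simplest cascade, in which only the leading hadron propagates. Put $h=H/\lambda$. By (6) and (7), the three blocks $0,1,2$ give $\langle K\rangle=-h^{-1}\ln T_1$. *Two blocks cannot determine $\langle K\rangle$ under (A) and (B), even if $h$ and the incident spectrum are known.*

Take two identical blocks $0,1$ and the spectrum $E^{-3}dE$ used in [2]. We compare two models.

- In model I the elasticity is $0.9$ with probability $1/5$ and zero otherwise, so $\langle K\rangle=0.82$.
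- In model II it is $0.45$ with probability $4/5$ and zero otherwise, so $\langle K\rangle=0.64$.

In both, $\langle(1-K)^2\rangle=0.162$. Let $Y$ be the energy fraction leaving a block. Summing over the Poisson number of collisions gives, in both models,

$$\langle Y^2;\,0<Y<1\rangle=e^{-h}(e^{0.162h}-1), \tag{16}$$

where the semicolon restricts the average to the stated events.

Set $W=0$ when $Y=1$, and $W=Y/9$ when $0<Y<1$. Let $\mu_{\rm I}$ and $\mu_{\rm II}$ be the unnormalized distributions of $W$ on the latter events. Their masses are $e^{-h}(e^{h/5}-1)$ and $e^{-h}(e^{4h/5}-1)$.

On the events $Y=0$, let $W$ have distribution $\mu_{\rm II}+\rho\,\delta_{1/3}$ in model I and $\mu_{\rm I}+\rho\,\delta_{1/3}$ in model II, with

$$\rho=e^{-h}(e^{h/5}-1)(e^{4h/5}-1).$$

The total masses are $1-e^{-4h/5}$ and $1-e^{-h/5}$, as required. The distribution of $W$ is now the same in both models. Also $W\le1-Y$, and every interacting hadron gives a signal.

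The recorded pair is $(V_0,V_1)=(EW,EYW')$, where $W'$ is an independent copy of $W$. Rescaling $E$ by a factor multiplies the rate by the square of that factor. The events then fall into three classes, each with spectrum $E^{-3}dE$:

| Class | Recorded pair | Weight |
|---|---|---|
| $Y=1$ | $E\,(0,W')$ | $e^{-h}$ |
| $0<Y<1$ | $E\,(1/9,W')$ | $\langle Y^2;\,0<Y<1\rangle$ |
| $Y=0$ | $E\,(1,0)$ | $\langle W^2\rangle-\langle Y^2;\,0<Y<1\rangle/81$ |

By (16) all three weights agree in the two models. So do all two-block observables above any threshold, including the ratios $\eta$ and $\epsilon$ of [2]. The example is artificial and does not imply that the Pamir value is wrong. It shows that a two-block value necessarily contains assumptions about the interaction or the response.

Removing those assumptions costs statistics. As an illustration take a uniform distribution of $K$, a signal $W\propto1-Y$, the same spectrum and $f_1=1/V_0$ above threshold. The selection weights the events in block 0 by $W^2$, which gives

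$$R\equiv\langle V_1/V_0\rangle=\frac{(1-r_1)(r_1-r_2)}{1-2r_1+r_2}.$$

For a large number $N_{\rm ev}$ of selected events, the first ratio in (6) has variance

$$\frac{\langle(V_2-r_1V_1)^2/V_0^2\rangle}{N_{\rm ev}R^2}=\frac{(r_2-e^{-h})(r_2+r_1^2-2r_1R)}{N_{\rm ev}R^2}. \tag{17}$$

At the Pamir value $h=1.1$ one has $r_1=e^{-h/2}=0.577$, $r_2=e^{-2h/3}=0.480$ and $R=0.125$. The error of $\langle K\rangle$ is then about $4/\sqrt{N_{\rm ev}}$. An error of $0.08$ needs some 2500 cascades, compared with the 70 used in [2].

## 5. PARTIAL INELASTICITY $K_\nu$

The moments on two targets also extend the estimate of the partial inelasticity in [2] to a distribution. This step needs the multiple scattering model of [1,16]. In it, $P_\nu^A$ is the probability of $\nu$ wounded nucleons, and successive elasticities inside the nucleus are independent. The first is distributed as $1-K_1$ and all later ones as $1-K_2$, for any target. With $g_n=\langle(1-K_2)^n\rangle$,

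$$\langle(1-K_A)^n\rangle=\langle(1-K_1)^n\rangle\,\Pi_A(g_n),\qquad \Pi_A(g)=\sum_{\nu\ge1}P_\nu^Ag^{\nu-1}. \tag{18}$$

The ratio $\kappa_n$ of the lead and carbon moments is $\Pi_{Pb}(g_n)/\Pi_C(g_n)$. Suppose that $P_\nu^{Pb}/P_\nu^C$ is nondecreasing in $\nu$ and not constant, as it is for Poisson distributions. Then, for $g>0$,

$$\Pi_{Pb}'\Pi_C-\Pi_C'\Pi_{Pb}=\sum_{\nu>\nu'}(\nu-\nu')\big(P_\nu^{Pb}P_{\nu'}^C-P_\nu^CP_{\nu'}^{Pb}\big)g^{\nu+\nu'-3}>0. \tag{19}$$

Each $\kappa_n$ therefore fixes $g_n$, and the distributions of both $K_2$ and $K_1$ follow. When $\nu-1$ is Poisson distributed,

$$\langle(1-K_2)^n\rangle=1+\frac{\ln\kappa_n}{\langle\nu\rangle_{Pb}-\langle\nu\rangle_C}. \tag{20}$$

The case $n=1$ is the relation used in [2].

## 6. CONCLUDING REMARKS

Repeated registration in several blocks determines the nucleon inelasticity distribution through Eqs. (3) and (7). The analysis of [2] required an incident spectrum, a nucleon-to-pion ratio and an event generator, and it gave the mean value. None of these inputs enters here, and individual collisions need not be resolved.

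We have not obtained a new number for $\langle K_C\rangle$. The published sample has only one block behind the selection, so Eq. (3) cannot be applied to it. Eq. (17) gives the statistical cost only in the simplest case. It should be larger for higher moments and for two species, especially when the two rates in (15) are close.

The result is exact only within (A) and (B). Scaling violation, detection thresholds behind block 0 and the loss of particles outside the measured spot would require corrections. Kaons, or electrons and photons leaking between blocks, can be included as further species. Eq. (3) and the nucleon root (7) then remain valid, although we have proved $\Delta_n\ne0$ only for $d\le2$. If baryon pair production matters, Eq. (3) still gives the eigenvalues of $T_n$, but they no longer refer to the leading nucleon alone.
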